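\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\const}{\mathrm{const}}
\renewcommand{\div}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\title{On non-uniqueness of integrable entropy solutions for continuous time-periodic flux and for anisotropic diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
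In every dimension $n\ge2$ we construct a flux vector $\varphi(t,u)$, smooth and periodic in $t$ and H\"older continuous in $u$ with every exponent below $1-1/n$, for which each nontrivial nonnegative bounded integrable initial function produces a continuum of entropy solutions (e.s.). One of them conserves the mass, while another loses mass from the first moment and tends to zero in $L^1$. The exponent $1-1/n$ is optimal, and viscosity does not restore uniqueness. For $n\ge3$ we also prove non-uniqueness of integrable e.s. for an autonomous equation $u_t=\sum_i g_i(u)_{x_ix_i}$ with continuous increasing $g_i$. In this case one e.s. conserves the mass and another vanishes in finite time.
\end{abstract}

\section{Introduction}
This paper deals with the Cauchy problem
\begin{equation}\label{1}
u_t+\div_x\varphi(t,u)=\sum_{i=1}^n g_i(u)_{x_ix_i},\qquad u(0,x)=u_0(x),
\end{equation}
posed in $\Pi=\R_+\times\R^n$. The flux vector $\varphi$ is only continuous. The functions $g_i$ are nondecreasing and locally absolutely continuous, with $g_i(0)=0$. Our main case is that of conservation laws, $g_i\equiv0$. For a continuous function $F$ of the variable $u$ and $\eta\in C^2(\R)$ we write
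$$
F^\eta(u)=\eta'(u)F(u)-\int_0^u\eta''(k)F(k)dk,\qquad \beta_i(u)=\int_0^u\sqrt{g_i'(k)}\,dk .
$$

\begin{definition}[cf. \cite{Kr,CP}]\label{def1}
A function $u\in L^\infty(\Pi)\cap C([0,+\infty),L^1_{loc}(\R^n))$ is an entropy solution (e.s.) of (\ref{1}) if $u(0,\cdot)=u_0$, $\beta_i(u)_{x_i}\in L^2_{loc}(\Pi)$, and for every convex $\eta\in C^2(\R)$
\begin{equation}\label{ent}
\eta(u)_t+\div_x\varphi^\eta(t,u)-\sum_{i=1}^n g_i^\eta(u)_{x_ix_i}\le-\eta''(u)\sum_{i=1}^n|\beta_i(u)_{x_i}|^2\quad\mbox{in }\D'(\Pi).
\end{equation}
\end{definition}

For $g_i\equiv0$ this is equivalent to Kruzhkov's entropy condition. Throughout the paper
\begin{equation}\label{data}
0\le u_0\in L^1(\R^n)\cap L^\infty(\R^n),\quad M=\int u_0\,dx>0,\quad K=\max(1,\|u_0\|_\infty).
\end{equation}

When the flux is not Lipschitz, the speed of propagation is infinite and an e.s. may be influenced from infinity. For conservation laws with flux $\varphi(u)$, uniqueness is known under conditions on the moduli of continuity, in particular for H\"older exponent $1-1/n$, see \cite{KrPa1,KrPa2,BK}. The same H\"older condition, imposed at zero, appears in the theory of discontinuous flux \cite{BGMS}. Kruzhkov and Panov \cite{KrPa1,KrPa2} showed that below this exponent uniqueness can fail, but their initial functions are not integrable. Whether continuity of the flux suffices for integrable data was left open by Andreianov, B\'enilan and Kruzhkov \cite{ABK}, who obtained a positive answer when $n-1$ flux components are monotone. Conditions on the moduli were extended to parabolic equations in \cite{AM,OMZ}, and the largest and the smallest e.s. of such equations were constructed in \cite{Pan19,Pan20}. For $u_t=\Delta g(u)$, bounded integrable solutions are unique for every continuous nondecreasing $g$, by the theorem of Brezis and Crandall \cite{BrC}.

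Our starting point is an example of Panov \cite[Example~3.1 and Section~4]{Pan22}. For the Heaviside flux and $u_0=1/(1+x^2)$, the largest e.s. conserves the mass while the smallest one vanishes at $t=\pi$. A similar loss of uniqueness is known for logarithmic diffusion, see \cite{Va}. In both cases the nonlinearity is discontinuous or unbounded at zero. (The examples of \cite{GSV} are of another kind and involve unbounded solutions.) We prove that such behavior also occurs for continuous nonlinearities, even if $u_0\in C_0^\infty(\R^n)$. We know of no earlier example of this type.

\begin{theorem}\label{th1}
Let $n\ge2$. There is a flux vector $\varphi(t,u)$, $1$-periodic in $t$, locally Lipschitz in $u\ne0$, and satisfying
\begin{equation}\label{reg}
\varphi\in C^\infty\big(\R,C^\alpha(\R,\R^n)\big)\quad\forall\alpha\in(0,1-1/n),
\end{equation}
with the following property. For every $\nu\ge0$ and every $u_0$ as in (\ref{data}), the problem
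\begin{equation}\label{2}
u_t+\div_x\varphi(t,u)=\nu\Delta u,\qquad u(0,x)=u_0(x)
\end{equation}
has nonnegative e.s. $u$ and $\tilde u$ such that
$$
\int\tilde u(t,x)dx<\int u(t,x)dx=M\quad\forall t>0,\qquad\lim_{t\to+\infty}\int\tilde u(t,x)dx=0 .
$$
Each of them is a limit of e.s. with the same initial function and with Lipschitz fluxes converging to $\varphi$ in the spaces (\ref{reg}). Moreover, for each $s\ge0$ there is a nonnegative e.s. which coincides with $u$ for $t\le s$ and has mass less than $M$ for $t>s$.
\end{theorem}

With the exponent $1-1/n$ uniqueness holds for time-dependent flux as well (Proposition~\ref{pro3}). Thus the classical threshold is exact even for test functions as initial data. It also follows that below the threshold neither a smooth solution, nor regularization of the flux, nor vanishing viscosity singles out one e.s. The second theorem concerns autonomous equations.

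\begin{theorem}\label{th2}
Let $n\ge3$. There are locally absolutely continuous functions $g_i$, smooth and with $g_i'\ge1$ for $u\ne0$, such that for every $u_0$ as in (\ref{data}) the problem
\begin{equation}\label{3}
u_t=\sum_{i=1}^n g_i(u)_{x_ix_i},\qquad u(0,x)=u_0(x)
\end{equation}
has a nonnegative e.s. $u$ of constant mass $M$ and a nonnegative e.s. $\tilde u$ which vanishes identically after a finite time.
\end{theorem}

We do not decide the question of \cite{ABK} in its original form, with a flux depending on $u$ alone. The theorems answer it in the negative for time-periodic flux and for anisotropic diffusion.

Both proofs use one idea. We cut the range of $u$ into layers accumulating at zero. By the entropy condition, mass can only pass from a layer to lower ones; this is the picture behind the transport--collapse method \cite{Br} and the kinetic formulation \cite{LPT}. We choose the coefficients so that each layer, left to itself, spreads over a region that holds very little mass. Yet a layer passes on a fixed amount of mass per unit time if the next layer is being drained. So changing only the last layer of an approximate equation starts a leak which reaches all the upper layers and survives in the limit.

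\section{Some properties of e.s. of regular equations}

We call equation (\ref{1}) \emph{regular} in either of two cases:
\begin{itemize}
\item $\varphi$ is smooth in $t$ and Lipschitz in $u$ uniformly in $t$, and $g_i(u)=\nu u$, $\nu\ge0$;
\item $\varphi\equiv0$, and the $g_i$ are smooth with $1\le g_i'\le\const$.
\end{itemize}
For such equations we use the classical theory \cite{Kr,CP,LSU} (a Lipschitz flux is first mollified in $u$). There is a unique e.s., it belongs to $C([0,+\infty),L^1(\R^n))$, the maps $u_0\to u(t,\cdot)$ are nonexpansive in $L^1(\R^n)$, and
\begin{equation}\label{std}
0\le u\le K,\qquad\int u(t,x)dx=M,\qquad\sum_i\|\beta_i(u)_{x_i}\|^2_{L^2(\Pi)}\le KM/2 .
\end{equation}
In the second case the e.s. is a classical solution if $u_0\in C_0^\infty(\R^n)$.

\begin{lemma}\label{lem1}
Let $u^N$ be the e.s., with the same initial function $u_0$, of regular equations with coefficients $\varphi^N,g_i^N$. Suppose that $\varphi^N\to\varphi$ uniformly, $\varphi$ is bounded, and $(g_i^N)'\to g_i'$ in $L^1(0,K)$. Then a subsequence of $u^N$ converges in $C([0,T],L^1_{loc}(\R^n))$, for all $T>0$, to an e.s. of (\ref{1}).
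\end{lemma}

\begin{proof}
Let $\omega$ be the modulus of continuity of $u_0$ in $L^1$. By translation invariance, $\|u^N(t,\cdot+y)-u^N(t,\cdot)\|_1\le\omega(|y|)$. If we mollify $u^N$ in $x$ on a scale $h\le1$, the equation bounds the time derivative of the result by $Ch^{-2}$. Hence, for every ball $\Omega$,
$$
\|u^N(t,\cdot)-u^N(s,\cdot)\|_{L^1(\Omega)}\le2\omega(h)+C_\Omega|t-s|h^{-2}.
$$
These two estimates give a convergent subsequence, with a limit $u$. Since $g_i^N\to g_i$ and $\beta_i^N\to\beta_i$ uniformly on $[0,K]$, we can pass to the limit in the left side of (\ref{ent}). By (\ref{std}), $\beta_i^N(u^N)_{x_i}\rightharpoonup\beta_i(u)_{x_i}$ weakly in $L^2(\Pi)$, and the right side is handled by weak lower semicontinuity of the $L^2$-norm.
\end{proof}

Let $\xi_0=+\infty$, and let $\xi_1>\xi_2>\dots$ tend to zero. The $j$-th \emph{layer} is the interval between $\xi_{j+1}$ and $\xi_j$. For $j\ge0$ and a function $F$ of $u$ we set
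\begin{gather*}
h_j=\xi_j-\xi_{j+1},\qquad\theta_j(u)=\min\big((u-\xi_{j+1})^+,h_j\big),\\
[F]_j(u)=F(\xi_{j+1}+\theta_j(u))-F(\xi_{j+1}).
\end{gather*}
Thus $\sum_{j\ge0}\theta_j(u)=u$ for $u\ge0$. The next lemma says that mass moves only downwards.

\begin{lemma}\label{lem2}
Let $u$ be the e.s. of a regular equation. Let $\psi_0\ge\psi_1\ge\dots\ge\psi_m\ge0$ be smooth functions on $[t_1,t_2]\times\R^n$, bounded together with their derivatives. Then
\begin{multline}\label{lay}
\sum_{j=0}^m\int\theta_j(u)\psi_j\,dx\Big|_{t=t_1}^{t=t_2}\le\\
\sum_{j=0}^m\int_{t_1}^{t_2}\!\!\int\Big(\theta_j(u)(\psi_j)_t+[\varphi]_j\cdot\nabla\psi_j+\sum_i[g_i]_j(\psi_j)_{x_ix_i}\Big)dxdt .
\end{multline}
\end{lemma}

\begin{proof}
We let $\eta(u)\to(u-\xi_{j+1})^+$ in (\ref{ent}) and use the identity
$$
F(\max(u,\xi_{j+1}))-F(\xi_{j+1})=\sum_{l\le j}[F]_l(u).
$$
This gives
$$
\sum_{l\le j}\Big(\theta_l(u)_t+\div_x[\varphi]_l-\sum_i([g_i]_l)_{x_ix_i}\Big)\le0\quad\mbox{in }\D'(\Pi).
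$$
All the functions under the derivatives are bounded by $Cu$ and so are integrable in $x$. We may therefore use the test function $\psi_j-\psi_{j+1}\ge0$, where $\psi_{m+1}=0$. Summing over $j=0,\dots,m$, we obtain (\ref{lay}).
\end{proof}

\begin{lemma}\label{lem3}
In the setting of Lemma~\ref{lem1}, suppose that for each $R\ge1$ there are sets $E_j\subset\R^n$, $j\ge0$, of finite measure such that $\sum_{j\ge1}h_j\meas E_j<\infty$ and
\begin{equation}\label{tight}
\sum_{j\ge0}\int_{\R^n\setminus E_j}\theta_j(u^N(t,x))dx\le\int_{|x|>R}u_0\,dx+\frac{Ct}{R^2}\quad\forall t\ge0,
\end{equation}
where the $E_j$ do not depend on $N$, and $C$ does not depend on $N$ or $R$. Then every limit point $u$ of $u^N$ satisfies $\int u(t,x)dx=M$ for all $t\ge0$.
\end{lemma}

\begin{proof}
The function $W=K1_{E_0}+\sum_{j\ge1}h_j1_{E_j}$ is integrable, and $\int(u^N-W)^+dx$ does not exceed the right side of (\ref{tight}). Taking first $R$ and then $r$ large, we make $\int_{|x|>r}u^N(t,x)dx$ small uniformly in $N$. So the convergence holds in $L^1(\R^n)$ for each $t$, and the claim follows from (\ref{std}).
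\end{proof}

From now on $\Psi\in C^\infty(\R)$ is a fixed nondecreasing function, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,+\infty)$.

\section{Construction of the flux. Existence of e.s. conserving the mass}

The layers will be carried along rescaled copies of the closed curve
$$
\gamma(\sigma)=(\sin2\pi\sigma,\sin4\pi\sigma,\dots,\sin2\pi n\sigma).
$$

\begin{lemma}\label{lem4}
Let $\delta=1/(2n+1)$. There is a constant $C_0$ such that
$$
\Big|\int_a^be^{i\zeta\cdot\gamma(\sigma)}d\sigma\Big|\le C_0|\zeta|^{-\delta}\quad\mbox{whenever }|\zeta|\ge1,\ 0\le b-a\le1 .
$$
\end{lemma}

\begin{proof}
Let $\phi=\zeta\cdot\gamma/|\zeta|$. The derivatives $\phi'$, $\phi''$ are nonzero trigonometric polynomials of degree at most $n$. So each has at most $2n$ zeros on a period, counted with multiplicity. By compactness, $\max_{1\le k\le2n+1}|\phi^{(k)}(\sigma)|\ge2c$ with $c>0$ independent of $\zeta$ and $\sigma$. Hence $[a,b]$ splits into a bounded number of intervals, on each of which $\phi'$ is monotone and $|\phi^{(k)}|\ge c$ for some $1\le k\le2n+1$. By van der Corput's lemma \cite[Ch.~VIII, Proposition~2]{St}, the integral over such an interval is at most $C_k(c|\zeta|)^{-1/k}$ in absolute value.
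\end{proof}

We fix $r_0\ge1$ and then $\Lambda\ge1$ so that
\begin{equation}\label{const}
C_0r_0^{-\delta}\le1/8,\qquad6(r_0/\Lambda)^n\le1/4 .
\end{equation}
In this section and the next one, for $j\ge1$,
$$
\xi_j=2^{1-j},\qquad h_j=2^{-j},\qquad s_j=j^{-2},\qquad V_j=2^js_j .
$$
The numbers $s_j$ and $V_j$ are the typical mass and volume of the $j$-th layer. Note that $V_{j+1}\ge V_j/2$. We define
\begin{equation}\label{flux}
B_j(t)=\begin{cases}\Lambda V_j^{1/n}\gamma(j^2t),&j\mbox{ odd},\\0,&j\mbox{ even},\end{cases}
\qquad\varphi(t,u)=\sum_{j\ge1}B_j'(t)\theta_j(u).
\end{equation}
We have $|B_j^{(k)}|\le C_k2^{j/n}j^{2k}$ and $\|\theta_j\|_{C^\alpha}\le2\cdot2^{-j(1-\alpha)}$. So the series converges, with all its time derivatives, in $C^\alpha$ for each $\alpha<1-1/n$, which proves (\ref{reg}). The flux is $1$-periodic in $t$. It is locally Lipschitz in $u\ne0$, since near such a point only finitely many $\theta_j$ are nonconstant.

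For odd $N$ we introduce two Lipschitz fluxes that differ only in the last layer:
\begin{equation}\label{appr}
\varphi^N=\sum_{j\le N}B_j'\theta_j,\qquad\tilde\varphi^N=\sum_{j<N}B_j'\theta_j+A_NB_N'\theta_N,\qquad A_N=2^{\sqrt N}.
\end{equation}
Since $A_N$ grows subexponentially, both sequences converge to $\varphi$ in the spaces (\ref{reg}). Let $u^N$ and $\tilde u^N$ be the e.s. of (\ref{2}) with these fluxes. By Lemma~\ref{lem1} both sequences have limit points, and all of them are e.s. of (\ref{2}) with the flux (\ref{flux}).

Put $b_j=\max|B_j|$, $R_0=0$, and $R_{j+1}=R_j+1+b_j+b_{j+1}$. As $V_j$ grows exponentially,
\begin{equation}\label{rad}
b_j\le R_j\le CV_j^{1/n}\quad(j\ge1),\qquad\sum_{j\ge1}h_jR_j^n\le C\sum_{j\ge1}s_j<\infty .
\end{equation}

\begin{proposition}\label{pro1}
Every limit point $u$ of the sequence $u^N$ has constant mass $M$.
\end{proposition}

\begin{proof}
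Let $B_j^N=B_j$ for $j\le N$ and $B_j^N=0$ for $j>N$, so that $[\varphi^N]_j=(B_j^N)'\theta_j$ for all $j\ge0$. For $R\ge1$ we take
$$
\psi_j(t,x)=\Psi\Big(\frac{|x-B_j^N(t)|-R_j}{R}\Big).
$$
By the choice of $R_j$, $\psi_{j+1}\le\psi_j\le\psi_0\le1_{\{|x|>R\}}$. Further,
$$
(\psi_j)_t+(B_j^N)'\cdot\nabla\psi_j=0,\qquad|\Delta\psi_j|\le CR^{-2},
$$
and $\psi_j=1$ outside the ball $E_j=\{|x|\le2R+2R_j\}$. Lemma~\ref{lem2} with $m\to\infty$ now gives (\ref{tight}), with a constant proportional to $\nu M$. By (\ref{rad}), $\sum_{j\ge1}h_j\meas E_j<\infty$, and Lemma~\ref{lem3} applies.
\end{proof}

\begin{example}\label{ex1}
For $\nu=0$ a solution of constant mass can be written explicitly:
$$
U(t,x)=\sum_{j\ge1}2^{-j}\big(1-\Psi(|x-B_j(t)|-R_j+1)\big).
$$
If the $j$-th term is positive at some point, all later terms take their maximal values there. Hence the $j$-th term equals $\theta_j(U)$, and it is transported with velocity $B_j'(t)$. Locally only finitely many terms are nonconstant. Thus $U$ and $\varphi(t,U)$ are $C^\infty$-smooth and $U_t+\div_x\varphi(t,U)=0$. This classical solution is positive, periodic in time and, by (\ref{rad}), integrable in $x$. Nevertheless, by Theorem~\ref{th1} its initial function also produces an e.s. that tends to zero in $L^1$.
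\end{example}

\section{Existence of e.s. losing the mass}

We fix an odd $N$ and write $v=\tilde u^N$. Let $\tilde B_j=B_j$ for $j<N$ and $\tilde B_N=A_NB_N$. We denote
$$
m_j(t)=\int\theta_j(v(t,x))dx,\qquad M_j(t)=\sum_{l\le j}m_l(t)=\int(v(t,x)-\xi_{j+1})^+dx .
$$
By Lemma~\ref{lem2} with constant weights, $M_j$ is nonincreasing.

Let $1\le j<N$, and let $j'$ be the odd one of the numbers $j,j+1$. Only one of these two layers moves, so
$$
\tilde B_j(t)-\tilde B_{j+1}(t)=\pm L_j\gamma(t/\tau_j),\qquad N^{-2}\le\tau_j=s_{j'}\le s_j .
$$
Here $L_j^n=\Lambda^nV_{j'}\ge\Lambda^nV_j/2$ for $j\le N-2$, and $L_{N-1}^n=(A_N\Lambda)^nV_N$. The following key lemma estimates the mass that passes from layer $j$ to layer $j+1$ during one period of their relative motion.

\begin{lemma}\label{lem5}
Let $1\le j<N$, $t\ge0$, and
$$
X=m_j(t)/h_j,\qquad Y=m_{j+1}(t)/h_{j+1},\qquad D=M_j(t)-M_j(t+\tau_j).
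$$
Then for every $r\ge1$
\begin{equation}\label{key}
X\le C_0r^{-\delta}\sqrt{XY}+(r/L_j)^nXY+3D/h_j .
\end{equation}
\end{lemma}

\begin{proof}
For $l=j,j+1$ and $0\le s\le\tau_j$, let $f_l(s,x)$ solve the linear problem
$$
\partial_sf_l+\tilde B_l'(t+s)\cdot\nabla f_l=\nu\Delta f_l,\qquad f_l(0,x)=\theta_l(v(t,x))/h_l .
$$
Then $0\le f_l\le1$, $\int f_j\,dx=X$ and $\int f_{j+1}dx=Y$. We claim that for every measurable $p(x)$ with $0\le p\le1$
\begin{align}
\int\theta_j(v(t+s,x))p\,dx&\ge h_j\int f_j(s,x)p\,dx-D,\label{a}\\
\int\theta_{j+1}(v(t+s,x))p\,dx&\le h_{j+1}\int f_{j+1}(s,x)p\,dx+D.\label{b}
\end{align}
By dominated convergence we may assume $p\in C_0^\infty(\R^n)$. Let $z_l$ solve the adjoint equation $(z_l)_t+\tilde B_l'\cdot\nabla z_l+\nu\Delta z_l=0$ on the time interval $[t,t+s]$, with final value $p$. Then $0\le z_l\le1$ and
$$
\int\theta_l(v(t,x))z_l(t,x)dx=h_l\int f_l(s,x)p\,dx .
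$$
We apply Lemma~\ref{lem2} twice: with $m=j$ and the weights $1,\dots,1,1-z_j$, and with $m=j+1$ and the weights $1,\dots,1,z_{j+1}$. In both cases the right side of (\ref{lay}) is zero. Since $M_j(t)-M_j(t+s)\le D$, we obtain (\ref{a}) and (\ref{b}).

Let $S=\{x\mid v(t+s,x)\le\xi_{j+1}\}$. On $S$ we have $\theta_j(v)=0$, so (\ref{a}) with $p=1_S$ gives $\int_Sf_j\,dx\le D/h_j$. Outside $S$ we have $\theta_{j+1}(v)=h_{j+1}$, so (\ref{b}) with $p=f_j(s,\cdot)$ gives
$$
\int_{\R^n\setminus S}f_j\,dx\le\int f_jf_{j+1}dx+D/h_{j+1}.
$$
Adding these inequalities, we find that
\begin{equation}\label{corr}
X\le\int f_j(s,x)f_{j+1}(s,x)dx+3D/h_j\quad\forall s\in[0,\tau_j].
\end{equation}

Now we average (\ref{corr}) over $s$. Let $\hat f_l(\zeta)=\int e^{-i\zeta\cdot x}f_l(0,x)dx$ and $\sigma_0=t/\tau_j$. By Plancherel's identity, the average of the integral in (\ref{corr}) equals
$$
(2\pi)^{-n}\int k(\zeta)\hat f_j(\zeta)\overline{\hat f_{j+1}(\zeta)}\,d\zeta,\qquad
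k(\zeta)=\int_0^1e^{-2\nu\tau_j\sigma|\zeta|^2}e^{\mp iL_j\zeta\cdot(\gamma(\sigma_0+\sigma)-\gamma(\sigma_0))}d\sigma .
$$
The factor $e^{-2\nu\tau_j\sigma|\zeta|^2}$ is positive, nonincreasing in $\sigma$ and equal to $1$ at $\sigma=0$. It is therefore an average of the indicator functions of intervals $[0,b]$, $b\le1$. By Lemma~\ref{lem4}, $|k(\zeta)|\le C_0r^{-\delta}$ for $|\zeta|\ge r/L_j$, whatever $\nu\ge0$ is. These frequencies contribute at most
$$
C_0r^{-\delta}\|f_j(0,\cdot)\|_2\|f_{j+1}(0,\cdot)\|_2\le C_0r^{-\delta}\sqrt{XY}.
$$
The remaining frequencies contribute at most $(r/L_j)^nXY$, because $|k|\le1$, $|\hat f_j|\le X$ and $|\hat f_{j+1}|\le Y$. This proves (\ref{key}).
\end{proof}

We now compare the functions $M_j$ with an explicit barrier, in the spirit of the comparison of mass concentrations for diffusion equations \cite{Va}.

\begin{proposition}\label{pro2}
Every limit point $\tilde u$ of the sequence $\tilde u^N$ satisfies, for all $J\in\N$, $\lambda\in(0,1]$ and $t\ge0$,
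\begin{equation}\label{loss}
\int\tilde u(t,x)dx\le\rho(t)+\frac{\lambda}{J},\qquad\rho(t)=\max\Big(M-\frac{\lambda}{12}(t-s_J),\ \lambda KV_J\Big).
\end{equation}
\end{proposition}

\begin{proof}
Put $\bar M_j(t)=\rho(t)+\lambda\sum_{J<l\le j}s_l$. We will show that for all sufficiently large $N$
\begin{equation}\label{bar}
M_j(t)\le\bar M_j(t)\quad\forall t\ge0,\ J\le j\le N-1 .
\end{equation}
Since $\sum_{l>J}s_l\le1/J$, estimate (\ref{loss}) then follows by Fatou's lemma, if we let first $N\to\infty$ and then $j\to\infty$.

Inequality (\ref{bar}) is clear for $t\le s_J$, because then $M_j\le M\le\rho$. Assume that it holds for all $j$ on an interval $[0,T]$, $T\ge s_J$. It is enough to extend it to $[0,T+N^{-2}]$. Suppose, on the contrary, that $M_j(t_1)>\bar M_j(t_1)$ for some $j$ and some $t_1\in(T,T+N^{-2}]$. Let $t=t_1-\tau_j\in[0,T]$ and $q=\lambda s_j/12$. Since $\bar M_j(t_1)\ge\bar M_j(t)-q$, we have
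\begin{equation}\label{touch}
\bar M_j(t)-q<M_j(t_1)\le M_j(t)\le\bar M_j(t).
\end{equation}
We use Lemma~\ref{lem5} at the time $t$. By (\ref{touch}), $D<q$.

If $j>J$, then (\ref{touch}) and (\ref{bar}) for $j-1$ give $m_j(t)>\lambda s_j-q$. If $j=J$, we use the inequality $(v-\xi_{J+1})^+\le K\theta_J(v)/h_J$ together with $M_J(t)\ge M_J(t_1)>\lambda KV_J$, and get $m_J(t)>\lambda s_J$. In both cases
$$
X>\frac{11}{12}\lambda V_j,\qquad\frac{3D}{h_jX}<\frac3{11}.
$$
Dividing (\ref{key}) by $X$, we arrive at
\begin{equation}\label{contr}
\frac8{11}<C_0r^{-\delta}\sqrt{Y/X}+(r/L_j)^nY\quad\forall r\ge1 .
\end{equation}
Two cases are possible.

(i) $j\le N-2$. By (\ref{touch}) and (\ref{bar}) for $j+1$, we have $m_{j+1}(t)<\lambda s_{j+1}+q$. Hence $Y<\frac{13}6\lambda V_j$ and $Y/X<4$. We take $r=r_0$. Since $L_j^n\ge\Lambda^nV_j/2$, it follows from (\ref{const}) that the right side of (\ref{contr}) is at most $1/4+1/4$. This is a contradiction.

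(ii) $j=N-1$. Now we only use that $m_N(t)\le M$. This gives $Y\le MN^2V_N$ and $Y/X\le3MN^2/\lambda$. For $r=\sqrt{A_N}$ the right side of (\ref{contr}) is at most
$$
C_0A_N^{-\delta/2}N\sqrt{3M/\lambda}+A_N^{-n/2}MN^2 .
$$
This tends to zero as $N\to\infty$. So we again have a contradiction as soon as $N$ exceeds a bound depending only on $n$, $M$ and $\lambda$.
\end{proof}

\subsection{Proof of Theorem~\ref{th1}}
Let $u$ and $\tilde u$ be limit points of $u^N$ and $\tilde u^N$, respectively. By Proposition~\ref{pro1}, $u$ has constant mass $M$.

Given $t>0$, we choose $J$ so that $s_J+12/J<t$, and then $\lambda$ so that $\lambda(KV_J+1)<M$. By (\ref{loss}), $\int\tilde u(t,x)dx<M$. For $t\ge1+12M$ we take instead $J=1$ and $\lambda=12M/(t-1)$, and obtain
$$
\int\tilde u(t,x)dx\le\frac{12M(2K+1)}{t-1}\mathop{\to}_{t\to+\infty}0 .
$$
Finally, Lemma~\ref{lem5} and Proposition~\ref{pro2} remain valid if the initial time is any $s\ge0$. We apply them to the initial function $u(s,\cdot)$ and join the resulting e.s. to the restriction of $u$ to $t\le s$. The joined function is continuous in $t$ with values in $L^1_{loc}$, so it is an e.s. It has the required mass. \qed

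\begin{remark}\label{rem1}
Estimates (\ref{tight}), (\ref{loss}) and the compactness estimates of Lemma~\ref{lem1} are uniform in $\nu\in[0,1]$, and they are inherited by $u$ and $\tilde u$. Letting $\nu\to0$ along a subsequence, we obtain two different e.s. of the conservation law, both of which are vanishing viscosity limits.
\end{remark}

The dependence on time can be exchanged for a dependence on one more space variable.

\begin{corollary}\label{cor1}
Let $\varphi$ be the flux (\ref{flux}). The equation
$$
w_t+w_y+\div_x\varphi(y,w)=0,\qquad(x,y)\in\R^{n+1},
$$
whose flux is independent of time, smooth and periodic in the space variables, and divergence free for each fixed $w$, has two different bounded integrable Kruzhkov e.s. with the same initial function.
\end{corollary}

\begin{proof}
Let $v$ be an e.s. of (\ref{2}) with $\nu=0$. Set $w(t,x,y)=v(y,x)$ for $t<y<t+1$, and $w=0$ otherwise. On each hyperplane $y-t=\const$ the entropy inequality for $w$ either is trivial or reduces to the one for $v$. So $w$ is an e.s., and its initial function depends only on the restriction of $v$ to the time interval $(0,1)$. It remains to take for $v$ the e.s. $u$ and the e.s. of Theorem~\ref{th1} with $s=1$.
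\end{proof}

We end this section by checking that the exponent in (\ref{reg}) cannot be increased. The argument is the known one from the autonomous case, cf. \cite{BK}.

\begin{proposition}\label{pro3}
Let $n\ge2$, $\nu=0$, and let $\varphi$ be a continuous flux with $|\varphi(t,a)-\varphi(t,b)|\le C|a-b|^{1-1/n}$. Then (\ref{2}) has at most one e.s. that is integrable on each strip $(0,T)\times\R^n$.
\end{proposition}

\begin{proof}
Let $u,v$ be two such e.s. and $w=|u-v|$. The flux does not depend on $x$, so the doubling of variables \cite{Kr} requires only its continuity (the time variables are merged first). It yields
$$
w_t+\div_x[\sign(u-v)(\varphi(t,u)-\varphi(t,v))]\le0 .
$$
With the test function $1-\Psi(|x|/R)$ and H\"older's inequality we get
\begin{multline*}
\int_{|x|<R}w(T,x)dx\le\frac CR\int_0^T\!\!\int_{R<|x|<2R}w^{1-1/n}dxdt\le\\
C'T^{1/n}\Big(\int_0^T\!\!\int_{|x|>R}w\,dxdt\Big)^{1-1/n}.
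\end{multline*}
The last expression tends to zero as $R\to\infty$.
\end{proof}

\section{The case of anisotropic diffusion}

In this section $n\ge3$, and the layers are defined by $\xi_j=2^{-n^j}$, $j\ge1$. Thus $\xi_{j+1}=\xi_j^n\le\xi_j/2$. Let $i(j)\in\{1,\dots,n\}$ be congruent to $j$ modulo $n$, and let $\chi_j(u)=\Psi(2u/\xi_j)$. This function increases from $0$ to $1$ on $[\xi_j/2,\xi_j]$, which lies in the $j$-th layer. We set
$$
g_i(u)=u+\sum_{j:\ i(j)=i}2^{-j}\chi_j(u).
$$
These functions have the regularity stated in Theorem~\ref{th2}. In the $j$-th layer the diffusion is strong in the single direction $x_{i(j)}$. We again use two regular approximations that differ only in the last layer:
$$
g_i^N=u+\sum_{j\le N,\ i(j)=i}2^{-j}\chi_j,\qquad
\tilde g_i^N=u+\sum_{j<N,\ i(j)=i}2^{-j}\chi_j+2^{-N}\chi_N .
$$
In the second one the last layer diffuses strongly in all directions. Let $u^N$ and $\tilde u^N$ be the corresponding e.s. The derivatives of both approximations converge to $g_i'$ in $L^1(0,K)$. By Lemma~\ref{lem1}, both sequences have limit points, and all of them are e.s. of (\ref{3}). Theorem~\ref{th2} is therefore a consequence of the next two propositions.

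\begin{proposition}\label{pro4}
Every limit point $u$ of the sequence $u^N$ has constant mass $M$.
\end{proposition}

\begin{proof}
Let $d_{ji}=\xi_k^{-1/2}$, where $k$ is the largest index with $1\le k\le j$ and $i(k)=i$. If there is no such index, let $d_{ji}=1$. These numbers are nondecreasing in $j$, and
$$
0\le[g_i^N]_j\le Cd_{ji}^2\theta_j
$$
with $C$ independent of $j$ and $N$. We put
$$
|x|_j=\Big(\sum_ix_i^2/d_{ji}^2\Big)^{1/2},\qquad\psi_j(x)=\Psi(|x|_j/R),\qquad E_j=\{|x|_j\le2R\}.
$$
Then $\psi_{j+1}\le\psi_j\le1_{\{|x|>R\}}$, $\psi_j=1$ outside $E_j$, and $|(\psi_j)_{x_ix_i}|\le C(Rd_{ji})^{-2}$. So Lemma~\ref{lem2} gives (\ref{tight}). For $j\ge2$ one of the numbers $d_{j1},\dots,d_{jn}$ equals $\xi_j^{-1/2}$, and the others are at most $\xi_{j-1}^{-1/2}$. Hence
$$
h_j\meas E_j\le CR^n\xi_j^{1/2}\xi_{j-1}^{-(n-1)/2}=CR^n\xi_{j-1}^{1/2}.
$$
These numbers are summable, and Lemma~\ref{lem3} applies.
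\end{proof}

\begin{proposition}\label{pro5}
There is $T=T(n,M,K)<\infty$ such that every limit point $\tilde u$ of the sequence $\tilde u^N$ vanishes for $t\ge T$.
\end{proposition}

\begin{proof}
Let $v=\tilde u^N$, $N>n$. It suffices to find $T$, independent of $N$ and nondecreasing in $M$ and $K$, such that
\begin{equation}\label{ext}
\int(v(t,x)-\xi_j)^+dx\le2^{j-N}M\quad\forall t\ge T,\ 1\le j\le N .
\end{equation}
Indeed, in the limit this gives $0\le\tilde u(t,\cdot)\le\xi_j$ for all $j$. By $L^1$-nonexpansiveness, we may assume in the proof of (\ref{ext}) that $u_0\in C_0^\infty(\R^n)$. Then $v$ is smooth and tends to zero as $|x|\to\infty$, locally uniformly in $t$.

We take the entropy $\eta(v)=\sum_{j\le N}2^{-j}\int_0^v\chi_j(k)dk$, which satisfies $0\le\eta(v)\le v$, and put $\mathcal E(t)=\int\eta(v)dx$. Multiplying the equation by $\eta'(v)$, we get $\mathcal E'\le-Q$, where
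$$
Q(t)=\sum_{j<N}4^{-j}\|\partial_{x_{i(j)}}\chi_j(v)\|_2^2+4^{-N}\|\nabla\chi_N(v)\|_2^2 .
$$
We fix $t$ and denote $G_k=\{x\mid v(t,x)\ge\xi_k\}$, $\mu_k=\meas G_k$, $p=n/(n-2)$. We claim that
\begin{equation}\label{sob}
\mu_k\le(C_14^kQ)^p,\qquad1\le k\le N,
\end{equation}
with $C_1$ depending only on $n$. By the Sobolev inequality, $\mu_N^{1/p}\le C_S\|\nabla\chi_N(v)\|_2^2\le C_S4^NQ$. Since $\mu_k\le\mu_N$, this proves (\ref{sob}) for $N-n<k\le N$, provided that $C_1\ge4^nC_S$.

Now let $k\le N-n$ and $k\le j<k+n$. Let $P_j$ be the $(n-1)$-dimensional measure of the projection of $G_k$ along the axis $x_{i(j)}$. On each line parallel to this axis that meets $G_k$, the function $\chi_j(v)$ takes both values $0$ and $1$. Its derivative vanishes outside $G_{j+1}\subset G_{k+n}$. Therefore
$$
P_j\le\int|\partial_{x_{i(j)}}\chi_j(v)|dx\le(4^{k+n}Q\,\mu_{k+n})^{1/2}.
$$
The indices $i(j)$ run through all $n$ directions, so the Loomis--Whitney inequality \cite{LW} gives $\mu_k^{n-1}\le\prod_jP_j$. Since $2(n-1)/n=1+1/p$, we obtain
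$$
\mu_k^{1+1/p}\le4^{k+n}Q\,\mu_{k+n}.
$$
If (\ref{sob}) holds for $k+n$, the right side is at most $C_1^p4^{n(p+1)}(4^kQ)^{p+1}$. Then (\ref{sob}) holds for $k$, provided that $C_1\ge4^{n(p+1)}$. The claim follows by downward induction.

Outside $G_N$ we have $\eta(v)\le2^{-N}v$. Hence, by (\ref{sob}),
$$
\mathcal E-2^{-N}M\le\int_{G_N}v\,dx\le K\mu_1+\sum_{k=2}^N\xi_{k-1}\mu_k\le C_2KQ^p .
$$
Here $C_2$ depends only on $n$, because $\sum_k\xi_{k-1}4^{kp}<\infty$. So the function $y=\mathcal E-2^{-N}M$ satisfies
$$
y'\le-\Big(\frac{y^+}{C_2K}\Big)^{1-2/n},\qquad y(0)\le M .
$$
It follows that $y(t)\le0$ for $t\ge T=\frac n2(C_2K)^{1-2/n}M^{2/n}$. Since $\eta(v)\ge2^{-j}(v-\xi_j)^+$, this proves (\ref{ext}).
\end{proof}

\begin{remark}\label{rem2}
Extinction in finite time is itself familiar from fast diffusion \cite{Va}. What is new in Theorem~\ref{th2} is that it coexists with conservation of mass for the same initial function. This is impossible if all the $g_i$ coincide \cite{BrC}. It is also impossible for $n\le2$: testing (\ref{3}) with $1-\Psi(|x|/R)$ and using $|g_i(u)|\le\varepsilon+C_\varepsilon|u|$, we see that every bounded integrable solution then conserves the mass. For power functions $g_i$ in the mass-preserving range, well-posedness is discussed in \cite{FVV}. Our functions $g_i$ have unbounded derivatives and are not H\"older continuous at zero. We do not know whether a H\"older example exists.
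\end{remark}

\end{document}
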